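# Moment maps and exceptional theta correspondences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the theta correspondences for the dual pairs $G_2\times\mathrm{Aut}(J)$ in $p$-adic groups of type $E_6$, $E_7$ and $E_8$, for large $p$. For arbitrary irreducible representations, we show that the correspondence preserves depth and that the positive depth data are related by the moment maps. For a supercuspidal representation of $G_2$ whose positive depth datum is regular, we decide when the lift is nonzero, prove that it is irreducible, and compute its character on compact elements. When a certain centralizer is compact, the lift is an explicit supercuspidal representation. The main tool is a lattice model of the minimal representation.

## 1. Introduction

**1.1.** Let $k$ be a finite extension of $\mathbb Q_p$, with integers $\mathfrak o$, maximal ideal $\mathfrak p$, algebraic closure $\bar k$ and valuation $\mathrm{val}$. Fix a character $\psi$ of $k$ which is trivial on $\mathfrak p$ but not on $\mathfrak o$. For an algebraic group $\mathbf G$ we write $G=\mathbf G(k)$, and $g\xi$ for the adjoint action on its Lie algebra $\mathfrak g$. The building is $\mathcal B(G)$, and $G_{y,r}$, $\mathfrak g_{y,r}$ are the Moy–Prasad filtrations. A *$p'$-element* is an element of finite order prime to $p$. A superscript $s$ denotes the fixed points of $s$.

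Throughout, $p$ is sufficiently large compared with $[k:\mathbb Q_p]$. Section 2.1 lists what we need.

**1.2.** Loke, Ma and Savin [LMS] showed that moment maps govern the theta correspondence between epipelagic representations of classical dual pairs. They started from Pan's theorem on preservation of depth [Pa]. Loke and Ma [LM] later treated all supercuspidal representations for large $p$. These works rest on the lattice model of the oscillator representation. Here we prove that the same principle holds for exceptional groups, where that model is not available.

Let $J$ be a Freudenthal–Jordan algebra over $k$ of dimension $9$, $15$ or $27$. It determines a Lie algebra $\mathfrak h$ of type $E_6$, $E_7$ or $E_8$. The group $\mathbf H=\mathrm{Aut}(\mathfrak h)$ contains the dual pair
$$\mathbf G=G_2,\qquad \mathbf G'=\mathrm{Aut}(J),$$
where $\mathbf G'$ is a form of $\mathrm{PGL}_3\rtimes\mathbb Z/2$, $\mathrm{PGSp}_6$ or $F_4$. Let $\Pi$ be the minimal representation of $H$ (Section 3.1), and let $\mathcal O\subset\mathfrak h$ be the set of $k$-points of the minimal nilpotent orbit. The *moment maps*
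$$\mathfrak g\xleftarrow{\ M\ }\mathcal O\xrightarrow{\ M'\ }\mathfrak g'$$
are the orthogonal projections for the invariant form $B$ of Section 3.1.

These correspondences have been studied for unramified representations [MS], and over finite fields and in depth zero [Ga]. Howe duality is known for the pairs in $E_6$ and in split $E_7$ [GS3, BS], and it underlies the local Langlands correspondence for $G_2$ [GS4]. As far as we know, the lifts of positive depth supercuspidal representations have not been described in terms of their inducing data.

**1.3.** We call an element $Z$ of a semisimple Lie algebra *integral* if the eigenvalues of $\mathrm{ad}\,Z$ have valuation $\ge0$. We call a semisimple element $\Gamma$ *polar* if the nonzero eigenvalues of $\mathrm{ad}\,\Gamma$ have valuation $<0$.

Let $\Gamma\in\mathfrak g$ be polar with centralizer $L$, and let $y\in\mathcal B(L)\subseteq\mathcal B(G)$. The orbit method attaches to $\Gamma$ an irreducible representation $\eta_{\Gamma,y}$ of $G_{y,0^+}$. Every irreducible representation $\pi$ of $G$ contains some $\eta_{\Gamma,y}$ (Lemma 2.4.2), and we then call $\Gamma$ a *polar element of $\pi$*. The same terms apply to $G'$.

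Over $\bar k$, the long roots span a subalgebra $\mathfrak{sl}_3\subset\mathfrak g$. The inner derivations of a subalgebra $M_3^+\subseteq J$ of $3\times3$ matrices span a subalgebra $\mathfrak{sl}_3\subseteq\mathfrak g'$. We define a map between their diagonal subalgebras by
$$\iota\,\mathrm{diag}(\lambda_1,\lambda_2,\lambda_3)=\tfrac12\,\mathrm{diag}(\lambda_3-\lambda_2,\ \lambda_1-\lambda_3,\ \lambda_2-\lambda_1).$$

Our first theorem concerns all irreducible representations.

**Theorem 1.3.1.** *Let $\pi\boxtimes\pi'$ be an irreducible subquotient of $\Pi|_{G\times G'}$. Let $\Gamma$ and $\Gamma'$ be polar elements of $\pi$ and $\pi'$.*

1. *There is a $Y\in\mathcal O\cup\{0\}$ such that $M(Y)-\Gamma$ and $M'(Y)-\Gamma'$ are integral and commute with $\Gamma$ and $\Gamma'$ respectively.*
2. *After conjugation over $\bar k$, the element $\Gamma$ is diagonal, $\Gamma'$ commutes with $\iota(\Gamma)$, and $\Gamma'-\iota(\Gamma)$ is integral.*
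3. *The representations $\pi$ and $\pi'$ have the same depth.*

**1.4.** A *datum* is a pair $(\Gamma,\tau)$ where

- (D1) $\Gamma$ is a polar element, with centralizer $L$, and
- (D2) $\tau$ is a Weil representation of $L$ for the symplectic space $\mathfrak g/\mathfrak l$ (Section 2.3).

Two choices of $\tau$ differ by a character of $L$. If $L$ is compact, the datum defines an irreducible supercuspidal representation $\pi(\Gamma,\tau)$ (Section 2.5).

We call a datum $(X,\tau)$ of $G$ *regular* if the centralizer of $X$ is a compact torus $T$. Regular data give all the supercuspidal representations whose Yu datum begins with a torus. These include the epipelagic representations [RY].

**Proposition 1.4.1.** *Let $X\in\mathfrak g$ be regular semisimple, with centralizer $T$.*

1. *There is a $9$-dimensional Freudenthal–Jordan algebra $J_X$, independent of $J$, such that $M^{-1}(X)$ is identified with the set of unital embeddings $J_X\to J$. This set is empty or a single $G'$-orbit, and $T$ acts freely on it.*
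2. *Let $Y\in M^{-1}(X)$. Then $X'=M'(Y)$ is semisimple, and it is polar if $X$ is. Let $L'$ be its centralizer. There is a surjective homomorphism $\alpha\colon L'\to T$ such that the stabilizer of $Y$ in $G\times G'$ is $S=\{(\alpha(g'),g'):g'\in L'\}$.*

The minimal representation supplies a Weil representation $\tau_Y$ of $S$ for $\mathfrak h/\mathfrak h_Y$ (Section 3.1). This symplectic space is the orthogonal sum of $\mathfrak g/\mathfrak t$, $\mathfrak g'/\mathfrak l'$ and a space on which $S$ acts trivially (Section 6.1). So a regular datum $(X,\tau)$ and a point $Y\in M^{-1}(X)$ determine a datum $(X',\tau')$ of $G'$ by
$$\tau(\alpha(g'))\otimes\tau'(g')\otimes1=\tau_Y(\alpha(g'),g'),\qquad g'\in L'.\tag{1.1}$$
Twisting $\tau$ by a character $\chi$ twists $\tau'$ by $\chi^{-1}\circ\alpha$.

For supercuspidal $\pi$, the full theta lift is $\Theta(\pi)=\mathrm{Hom}_G(\pi,\Pi)$. The following is our main theorem.

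**Theorem 1.4.2.** *Let $(X,\tau)$ be a regular datum of $G$ and let $\pi=\pi(X,\tau)$. Then $\Theta(\pi)\neq0$ if and only if*
$$\text{there exists }Y\in\mathcal O\text{ with }M(Y)=X,\tag{M}$$
*that is, if and only if $J_X$ embeds in $J$. Suppose that* (M) *holds.*

1. *$\Theta(\pi)$ is irreducible.*
2. *For each $y'\in\mathcal B(L')$, it contains $\eta_{X',y'}$ exactly once. The group $L'_{y'}$ acts on this copy with parameter $\tau'$, in the sense of Section 2.5.*
3. *Its character on compact elements is given by the orbital integral* (6.4).
4. *If $L'$ is compact, then $\Theta(\pi(X,\tau))\cong\pi(X',\tau')$.*

Over $k$, the algebra $J_X$ is either $H_3(E)$ for an étale quadratic algebra $E$, or $D^+$ for a division algebra $D$ of degree $3$. The theorem therefore specializes as follows.

- The representation $\pi$ lifts to $\mathrm{Aut}(J)$ for exactly one $J$ of dimension $9$, and this lift is supercuspidal.
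- It lifts to split $\mathrm{PGSp}_6$ unless $J_X=D^+$, which makes the dichotomy of [GS3] explicit. Part 4 applies when $E$ is a field.
- It always lifts to $F_4$. Part 4 applies when $J_X=D^+$.

We do not compute the lift when the polar element of $\pi$ is singular. When $L'$ is not compact, we prove parts 1–3 but do not give the Langlands data of the lift.

**1.5.** Theorem 1.4.2 is a $p$-adic instance of the principle that quantization commutes with reduction [GuS]. The parameters (D2) follow Duflo [Du], and the trace formula (3.2) is modelled on the real one in [DHV]. The use of polar elements comes from Kim and Murnaghan [KM].

The key step is Proposition 3.2.1. It decomposes $\Pi$ under $H_{x,0^+}$ for every point $x$ and finds the action of $p'$-elements on each piece. For a hyperspecial point, the $K$-types were found by Savin [Sa]. Our comparison with twisted Jacquet modules adapts an idea of Mœglin and Waldspurger [MW].

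## 2. The orbit method and supercuspidal representations

**2.1. Hypotheses.** In this section $\mathbf G$ is any of our three groups. We take $p$ so large that the following hold.

- (H1) All tori are tame. The prime $p$ divides neither the order of the automorphism group of the root system nor the number of components of any $G_y/G_{y,0^+}$. The annihilator of $\mathfrak g_{y,r}$ under $\psi\circ B$ is $\mathfrak g_{y,(-r)^+}$.
- (H2) For $r>0$, the map $\exp\colon\mathfrak g_{y,r}\to G_{y,r}$ is a measure preserving bijection. For $Z\in\mathfrak g_{y,0^+}$, the operators $(\mathrm{ad}Z)^n/(n+2)!$ preserve the filtration.
- (H3) The groups $G_{y,0^+}$ are torsion free, of dimension less than $p$ over $\mathbb Q_p$.
- (H4) The theorems of DeBacker and Fintzen quoted below apply.

By (H3), the orbit method [Ho, Go] holds for every closed subgroup $K=\exp\mathfrak k$ of $G_{y,0^+}$. Its irreducible representations $\eta_\Omega$ correspond to the $K$-orbits $\Omega$ of characters of $\mathfrak k$, and
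$$\mathrm{tr}\,\eta_\Omega(\exp Z)=|\Omega|^{-1/2}\sum_{\xi\in\Omega}\xi(Z).$$
The stabilizer of $\xi$ is the exponential of the radical of $\xi([\,\cdot\,,\cdot\,])$.

We write $\sigma[\Omega]$ for the $\eta_\Omega$-isotypic part of a representation $\sigma$. If $\Omega_1$ is an orbit for a closed subgroup $K_1\subseteq K$, the character formula gives
$$\dim\eta_\Omega[\Omega_1]=|\Omega|^{-1/2}\,\#\{\xi\in\Omega:\xi|_{\mathfrak k_1}\in\Omega_1\}.\tag{2.1}$$

For $\xi\in\mathfrak g$, put $\psi_\xi=\psi(B(\xi,\cdot))$. If $K=G_{y,0^+}$, this identifies the dual of $\mathfrak k$ with $\mathfrak g/\mathfrak g_{y,0}$. We write $\Omega_\xi$ for the orbit of $\psi_\xi$, and $\widetilde\Omega\subset\mathfrak g$ for the preimage of an orbit $\Omega$. By definition, $\eta_{\Gamma,y}=\eta_{\Omega_\Gamma}$.

**2.2. The action of $p'$-elements.** Let $s$ be a $p'$-element normalizing $K$. We often use the following standard fact on coprime actions: the $s$-fixed points of an $s$-stable $K$-orbit form a single $K^s$-orbit.

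**Lemma 2.2.1.** *Let $\Omega$ be $s$-stable, and extend $\eta_\Omega$ to $\langle s\rangle\ltimes K$.*

1. *There is a root of unity $c$ such that $\mathrm{tr}\,\eta_\Omega(su)=c\,\mathrm{tr}\,\eta_{\Omega^s}(u)$ for $u\in K^s$.*
2. *If $K_1$ and $\Omega_1$ are $s$-stable, then*
$$\mathrm{tr}\big(s\mid\eta_\Omega[\Omega_1]\big)=c\,|\Omega^s|^{-1/2}\,\#\{\xi\in\Omega^s:\xi|_{\mathfrak k_1}\in\Omega_1\}.$$

We call $c$ the *phase* of $s$ on the extension.

*Proof.* (1) By Glauberman's theorem [Is, Theorem 13.6], $\mathrm{tr}\,\eta_\Omega(su)=c\beta(u)$ for a root of unity $c$ and an irreducible character $\beta$ of $K^s$. We identify $\beta$ by induction on the order of $s$.

Let $\ell$ be a prime dividing this order, and let $s_0$ be the prime-to-$\ell$ part of $s$. Modulo a prime above $\ell$, the traces of $su$ and $s_0u$ agree. By induction, the second is a unit times $\sum_{\xi\in\Omega^{s_0}}\xi(\log u)$. The $\ell$-part of $s$ permutes the terms of this sum, so it is congruent to the sum over $\Omega^s$. Distinct irreducible characters of a $p$-group remain linearly independent modulo $\ell$. Hence $\beta=\mathrm{tr}\,\eta_{\Omega^s}$.

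(2) Extend $\eta_{\Omega_1}$ too, with phase $c_1$. Taking $p'$-parts shows that conjugation gives a bijection $K_1\times^{K_1^s}sK_1^s\to sK_1$. So a class function has the same average over $sK_1$ as over $sK_1^s$. By (1), the trace of $s$ on $\mathrm{Hom}_{K_1}(\eta_{\Omega_1},\eta_\Omega)$ is therefore
$$c\,c_1^{-1}\dim\mathrm{Hom}_{K_1^s}(\eta_{\Omega_1^s},\eta_{\Omega^s}).$$
Multiply by $\mathrm{tr}\,\eta_{\Omega_1}(s)=c_1\dim\eta_{\Omega_1^s}$ and apply (2.1). ∎

The tangent space $\mathfrak g/\mathfrak g_\xi$ of an adjoint orbit has the symplectic form $B(\xi,[\,\cdot\,,\cdot\,])$. The $s$-fixed points of the orbit form a symplectic submanifold. We give it the *Liouville measure*, which is self-dual for $\psi$ on each tangent space.

**Lemma 2.2.2.** *Let $K=G_{y,0^+}$, and let $s$ fix $y$ and $\xi$. Suppose that the image $\Lambda$ of $\mathfrak k$ in $\mathfrak g/\mathfrak g_\xi$ contains its dual lattice $\Lambda^\perp$. Then*
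$$\mathrm{vol}(K^s\xi)=|(\Lambda/\Lambda^\perp)^s|^{1/2}=|\Omega_\xi^s|^{1/2}.$$

*Proof.* The exponential preserves measure on $K^s$ and on the stabilizer of $\xi$ in it. So the volume is that of $\Lambda^s$. The dual of $\Lambda^s$ in the fixed subspace is $(\Lambda^\perp)^s$, and its index in $\Lambda^s$ is $|\Omega_\xi^s|$. ∎

**2.3. Weil representations.** Let a group $L$ act on a symplectic $k$-space $W$. Let $(\rho,\omega)$ be the irreducible smooth representation of the Heisenberg group of $W$ with central character $\psi$. A *Weil representation of $L$ for $W$* is a smooth action $\tau$ of $L$ on $\omega$ with $\tau(g)\rho(w)\tau(g)^{-1}=\rho(gw)$. One exists when $L$ is compact, by the generalized lattice model [LM, §2.3].

Let $s\in L$ be a $p'$-element, and let $\Lambda_0\subseteq\Lambda_0^\perp$ be an $s$-stable lattice. Then $\omega^{\Lambda_0}$ is the Heisenberg representation attached to the finite group $\Lambda_0^\perp/\Lambda_0$. Hence
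$$\mathrm{tr}\big(\tau(s)\mid\omega^{\Lambda_0}\big)=c_\tau(s)\,|(\Lambda_0^\perp/\Lambda_0)^s|^{1/2},\qquad|c_\tau(s)|=1.$$

The number $c_\tau(s)$ does not depend on $\Lambda_0$. Indeed, for $\Lambda_1\subseteq\Lambda_0$ we have $\omega^{\Lambda_1}=\bigoplus_w\rho(w)\omega^{\Lambda_0}$, where $w$ runs over $\Lambda_1^\perp/\Lambda_0^\perp$. Each $s$-fixed coset has an $s$-fixed representative, so the trace is multiplied by a positive integer.

Clearly $c_\tau$ is multiplicative for orthogonal sums, and it is $1$ for the trivial action.

**2.4. Polar elements.** Let $\Gamma$ be polar with centralizer $L$. Let $y\in\mathcal B(L)$ and $K=G_{y,0^+}$.

**Lemma 2.4.1.**

1. *We have $\widetilde\Omega_\Gamma=K(\Gamma+\mathfrak l_{y,0})$, and $\Gamma$ satisfies the hypothesis of Lemma 2.2.2.*
2. *Suppose that $\Gamma+Z$ has centralizer $L$ for every integral $Z$ in the centre of $\mathfrak l$. If $g(\Gamma+U_1)=\Gamma+U_2$ with $U_1,U_2\in\mathfrak l$ integral, then $g\in L$.*

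The assumption in (2) is automatic when $\mathbf G$ is connected, since centralizers of semisimple elements of $\mathfrak g$ are then connected. For disconnected $\mathbf G$ we make it part of (D1).

*Proof.* (1) The filtration respects $\mathfrak g=\mathfrak l\oplus\mathfrak l^\perp$. On $\mathfrak l^\perp$, the operator $(\mathrm{ad}\,\Gamma)^{-1}$ raises it by some $\delta>0$. This gives $\Lambda^\perp\subseteq\Lambda$.

Consider $\Gamma+U+V$ with $U\in\mathfrak l_{y,0}$, $V\in\mathfrak l^\perp_{y,t}$ and $t\ge0$. Choose $Z\in\mathfrak l^\perp_{y,t+\delta}$ with $[Z,\Gamma]=-V$. By (H2), $\exp Z$ moves our element into $\Gamma+U+\mathfrak g_{y,t+\delta}$. Iterating, we obtain $\Gamma+\mathfrak g_{y,0}\subseteq K(\Gamma+\mathfrak l_{y,0})$.

(2) The space $\mathfrak l$ is the sum of the generalized eigenspaces of $\mathrm{ad}(\Gamma+U_i)$ with integral eigenvalues. So $g$ normalizes $\mathfrak l$. The element $g\Gamma-\Gamma=U_2-gU_1$ is central in $\mathfrak l$. Thus $U_2$ and $gU_1$ commute, and their difference is integral.

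Now $g$ acts on the centre of $\mathfrak l$ with finite order prime to $p$. The average of the $g$-orbit of $\Gamma$ is $\Gamma+Z$ with $Z$ central and integral. It is fixed by $g$, so $g\in L$. ∎

**Lemma 2.4.2.** *Every irreducible representation $\pi$ of $G$ contains some $\eta_{\Gamma,y}$. Its depth is then the maximum of $0$ and the numbers $-\mathrm{val}\,\beta(\Gamma)$, where $\beta$ runs over the roots.*

*Proof.* We may assume that $\mathbf G$ is connected. By [Fi, Theorem 7.12], $\pi$ contains one of the types of Kim and Yu [KY]. Thus there are twisted Levi subgroups $G^0\subset\dots\subset G^d=G$, a point $y\in\mathcal B(G^0)$ and numbers $0<r_0<\dots<r_{d-1}$ such that $\pi$ contains Yu's character of
$$K_+=G^0_{y,0^+}G^1_{y,(r_0/2)^+}\cdots G^d_{y,(r_{d-1}/2)^+}.$$
Through the exponential, this character is $\psi_\Gamma$ for some $\Gamma$ in the centre of $\mathfrak g^0$. Genericity says that the eigenvalues of $\Gamma$ on $\mathfrak n^i=\mathfr g^{i+1}/\mathfrak g^i$ have valuation $-r_i$ (cf. [LM, §3]). So $\Gamma$ is polar with centralizer $G^0$.

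By (2.1), $\pi$ contains some $\eta_\Omega$ such that $\Omega$ contains an extension of $\psi_\Gamma|_{\mathfrak k_+}$ to $\mathfrak k$. The number of such extensions is $\prod_i[\mathfrak n^i_{0^+}:\mathfrak n^i_{(r_i/2)^+}]$.

Replace each $(r_i/2)^+$ by $r_i/2$ in the definition of $K_+$. The resulting group fixes $\psi_\Gamma|_{\mathfrak k_+}$, and its orbit through $\psi_\Gamma|_{\mathfrak k}$ has $\prod_i[\mathfrak n^i_{r_i/2}:\mathfrak n^i_{r_i}]$ elements. The two products are equal, by duality for $B(\Gamma,[\,\cdot\,,\cdot\,])$. Hence $\Omega=\Omega_\Gamma$.

Finally, suppose that $\pi$ contains any $\eta_{\Gamma,y}$, and let $r$ be the stated maximum. If $r=0$, then $\Gamma=0$ and $\pi$ has depth zero. Otherwise $\Gamma+\mathfrak g_{y,(-r)^+}$ contains no nilpotent element. It is then an unrefined minimal $K$-type of $\pi$, so $\pi$ has depth $r$ [MP]. ∎

**2.5. Supercuspidal representations.** Let $(\Gamma,\tau)$ be a datum. An extension of $\eta_{\Gamma,y}$ to $L_yK$ has *parameter $\tau$* if every $p'$-element $s\in L_y$ has phase $c_\tau(s)$ on it.

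Suppose that $L$ is compact. Then $\mathcal B(L)=\{y\}$ and $LK=A\ltimes K$, where $A\subset L$ is finite of order prime to $p$.

**Proposition 2.5.1.** *For each $\tau$ there is a unique extension $\kappa_\tau$ with parameter $\tau$, and every extension arises in this way. The representation*
$$\pi(\Gamma,\tau)=\text{c-Ind}_{LK}^{G}\,\kappa_\tau$$
*is irreducible and supercuspidal.*

*Proof.* The extensions form a torsor under the characters of $A$, and exactly one has trivial determinant on $A$ [Is, Chapter 13]. Let $\Lambda$ be as in Lemma 2.2.2. After twisting $\tau$, the action of $A$ on $\omega^{\Lambda^\perp}$ also has trivial determinant. For the first assertion it suffices to show that these two representations of $A$ have the same character.

Both characters are rational valued [Is, Theorem 13.6]. By Lemmas 2.2.1 and 2.2.2, their values at $s$ have the same absolute value, which is a power of $p$. We compare signs by induction on the order of $s$.

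- If an odd prime $\ell$ divides the order, the value at $s$ is congruent modulo $\ell$ to the value at the prime-to-$\ell$ part of $s$. This determines the sign.
- If the order is a power of $2$, let $m_\pm$ be the multiplicity of the eigenvalue $\pm1$. By rationality, the trace is $m_+-m_-$ and the determinant is $(-1)^{m_-}$. So the trace is congruent modulo $4$ to $m_++m_-$, the dimension of the space fixed by $s^2$. This again determines the sign.

If $g$ intertwines $\eta_{\Gamma,y}$, then $g\widetilde\Omega_\Gamma$ meets $\widetilde\Omega_\Gamma$, by (2.1) applied to $K\cap gKg^{-1}$. Lemma 2.4.1 gives $g\in LK$. The last assertion follows by the usual intertwining criterion. ∎

## 3. A lattice model of the minimal representation

**3.1.** Normalize $B$ to be the trace form on the long root subalgebra $\mathfrak{sl}_3\subset\mathfrak g$. For $Y\in\mathcal O$ we have
$$[Y,[Y,Z]]=-2B(Y,Z)\,Y\qquad(Z\in\mathfrak h),\tag{3.1}$$
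as one checks for a long root vector.

Choose $Z$ with $B(Y,Z)=1$ and put $Y_0=[Z,Y]$. Then $[Y_0,Y]=-2Y$, so $Y_0$ is the neutral element of an $\mathfrak{sl}_2$-triple $(Y_+,Y_0,Y)$. It defines a grading $\mathfrak h=\bigoplus_{i=-2}^2\mathfrak h(i)$ with $\mathfrak h(-2)=kY$. The element $Y_+$ is the component of $Z$ in $\mathfrak h(2)$.

The group $N=\exp(\mathfrak h(1)\oplus\mathfrak h(2))$ is a Heisenberg group with centre $N_2=\exp\mathfrak h(2)$. Let $\Pi_Y$ be the largest quotient of $\Pi$ on which $N_2$ acts by $\psi_Y$. We use only two properties of the minimal representation. For these, and for its extension to $H$, see [KS, Ru, GS1, GS2].

- (Π1) $\Pi$ is irreducible of depth zero. Its local character expansion is $c_0+c_1\widehat\mu_{\mathcal O}$ with $c_1\neq0$, where $\mu_{\mathcal O}$ is the Liouville measure.
- (Π2) $\Pi_Y$ is an irreducible representation of $N$.

The symplectic space $\mathfrak h/\mathfrak h_Y$ is the orthogonal sum of $\mathfrak h(1)$ and the plane $kY_0\oplus kY_+$. The centralizer of the triple acts trivially on the plane. By (Π2), its action on $\Pi_Y$, tensored with the trivial action for the plane, is a Weil representation $\tau_Y$ for $\mathfrak h/\mathfrak h_Y$. In $E_8$ this centralizer is the perfect group $E_7^{\rm sc}(k)$, so $\tau_Y$ is its only Weil representation for this space.

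If a finite or reductive subgroup fixes $Y$, we can choose $Z$, and hence the triple, to be fixed by it. The triples through $Y$ form a torsor under the unipotent radical of $H_Y$. So two $s$-fixed triples are conjugate by an element commuting with $s$. For a $p'$-element $s$ fixing $Y$, the number
$$c_Y(s):=c_{\tau_Y}(s)$$
is therefore well defined. It satisfies $c_{hY}(hsh^{-1})=c_Y(s)$, so it is locally constant in $Y\in\mathcal O^s$.

**3.2.** Let $x\in\mathcal B(H)$ and $K=H_{x,0^+}$.

**Proposition 3.2.1.** *The map $Y\mapsto\Omega_Y$ is injective on the set of $K$-orbits in $\mathcal O\smallsetminus\mathfrak h_{x,0}$, and*
$$\Pi=\Pi^K\oplus\bigoplus_{Y\in K\backslash(\mathcal O\smallsetminus\mathfrak h_{x,0})}\eta_{\Omega_Y}.$$
*If a $p'$-element $s$ fixes $x$ and such a $Y$, then its phase on $\eta_{\Omega_Y}$ is $c_Y(s)$, and $\mathrm{vol}(K^sY)=|\Omega_Y^s|^{1/2}$.*

*Proof.* By DeBacker's theorem [De, Theorem 3.5.2], the local character expansion of a depth zero representation holds on all of $\mathfrak h_{x,0^+}$. Apply it to the central idempotent of a nontrivial $\eta_\Omega$. This gives
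$$\dim\Pi[\Omega]=c_1\,\mu_{\mathcal O}(\mathcal O\cap\widetilde\Omega).$$
So $\eta_\Omega$ occurs if and only if $\widetilde\Omega$ meets $\mathcal O$.

*Step 1. An adapted triple.* Let $Y\in\mathfrak h_{x,-r}\smallsetminus\mathfrak h_{x,(-r)^+}$ be a point of $\mathcal O$ with $r>0$. Let $s$ fix $x$ and $Y$; we allow $s=1$. By (H1) there is a $Z\in\mathfrak h_{x,r}$ with $B(Y,Z)=1$. After averaging, $Z$ is fixed by $s$.

Then $Y_0\in\mathfrak h_{x,0}$, and its eigenvalues $-2,\dots,2$ are distinct modulo $p$. So the filtration respects the grading, and $Y_+\in\mathfrak h_{x,r}$. On each of $kY_0$, $\mathfrak h(1)$ and $\mathfrak h(2)$, the operator $\mathrm{ad}\,Y_+\,\mathrm{ad}\,Y$ is a unit scalar. Hence $\mathrm{ad}\,Y$ lowers the filtration on these spaces by exactly $r$. In particular Lemma 2.2.2 applies to $Y$, which gives the volume.

*Step 2. Injectivity.* Let $Y_1\in\mathcal O\cap(Y+\mathfrak h_{x,0})$. Its component in $\mathfrak h(-2)$ is nonzero. By the Bruhat decomposition, $Y_1=\exp(n_1+n_2)(aY)$ with $n_i\in\mathfrak h(i)$ and $a\in k^\times$.

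The components of $Y_1$ in degrees $-2$, $-1$ and $0$ are
$$aY,\qquad a[n_1,Y],\qquad a[n_2,Y]+\tfrac a2[n_1,[n_1,Y]].$$
They show in turn that $a\in1+\mathfrak p$, that $n_1\in\mathfrak h_{x,r}$ and that $n_2\in\mathfrak h_{x,r}$. Since $aY\in\exp(\mathfrak pY_0)Y$, we get $Y_1\in KY$.

*Step 3. Comparison with $\Pi_Y$.* Let $m$ be the least integer $\ge r/2$, and put
$$\mathfrak r=\mathfrak h_{x,(r/2)^+}+\mathfrak p^mY_0,\qquad\Lambda_0=\mathfrak h(1)\cap\mathfrak h_{x,(r/2)^+}.$$
Then $\Lambda_0^\perp=\mathfrak h(1)\cap\mathfrak h_{x,r/2}$. Since $[\mathfrak r,\mathfrak r]\subseteq\mathfrak h_{x,r^+}$, the function $\psi_Y$ defines a character of $R=\exp\mathfrak r$. Let $\mathcal E\subset\Pi$ be its eigenspace.

The space $\mathcal E$ is stable under $s$. It is also stable under $\exp\Lambda_0^\perp$, because $B(Y,[\mathfrak h(1),Y_0])=0$.

We claim that $\mathcal E\to\Pi_Y$ is injective. A nonzero $v\in\mathcal E$ has nonzero image in the twisted coinvariants for some character $\psi_{aY}$ of $N_2\cong k$. This character agrees with $\psi_Y$ on $N_2\cap R$, which means that $a\in1+\mathfrak p^m$. The group $\exp(\mathfrak p^mY_0)$ fixes $v$ and permutes these characters transitively. So the image of $v$ in $\Pi_Y$ is nonzero.

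The image of $\mathcal E$ lies in $\Pi_Y^{\Lambda_0}$, which by (Π2) is irreducible under $\exp\Lambda_0^\perp$. On the other hand, by (2.1), each copy of $\eta_{\Omega_Y}$ in $\Pi$ meets $\mathcal E$ in a nonzero subspace stable under $\exp\Lambda_0^\perp$. So there is exactly one copy, it contains $\mathcal E$, and $\mathcal E\cong\Pi_Y^{\Lambda_0}$.

This isomorphism commutes with $s$. Thus $\mathrm{tr}(s\mid\mathcal E)$ is a positive multiple of $c_Y(s)$. By Lemma 2.2.1(2), it is also a positive multiple of the phase of $s$ on $\eta_{\Omega_Y}$. ∎

**3.3.** We now remove the point $x$ from the statement.

**Corollary 3.3.1.** *Let $K_1\subset H$ be a compact pro-$p$ subgroup, and let $\eta_{\Omega_1}$ be a nontrivial irreducible representation of it. Put*
$$\mathcal Y=\{Y\in\mathcal O:\psi_Y|_{\mathfrak k_1}\in\Omega_1\}.$$
*Then $\Pi[\Omega_1]\ne0$ if and only if $\mathcal Y\neq\emptyset$. If $\mathcal Y$ is compact, then $\Pi[\Omega_1]$ is finite dimensional, and every $p'$-element $s$ preserving $K_1$ and $\Omega_1$ satisfies*
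$$\mathrm{tr}\big(s\mid\Pi[\Omega_1]\big)=\int_{\mathcal Y^s}c_Y(s)\,dY.\tag{3.2}$$

*Proof.* The compact group $\langle s\rangle K_1$ fixes a point of $\mathcal B(H)$. By [BT], the image of $K_1$ in the reductive quotient lies in the unipotent radical of an $s$-stable parabolic subgroup. Let $x$ be the barycentre of the corresponding facet. Then $s$ fixes $x$, and $K_1\subseteq K=H_{x,0^+}$.

The space $\Pi^K$ does not contribute to $\Pi[\Omega_1]$, and $\mathcal Y$ does not meet $\mathfrak h_{x,0}$. By (2.1), the summand $\eta_{\Omega_Y}$ contributes exactly when $KY$ meets $\mathcal Y$. As the $K$-orbits are open, this proves the first two assertions.

Only the $s$-stable orbits contribute to the trace, and each has an $s$-fixed point $Y$. Every fibre of $K^sY\to\Omega_Y^s$ has volume $|\Omega_Y^s|^{-1/2}$. So by Lemma 2.2.1(2), the orbit contributes $c_Y(s)\,\mathrm{vol}(K^sY\cap\mathcal Y)$. Summing over the orbits gives (3.2). ∎

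## 4. Moment maps

**4.1.** Let $V=k^3$, with basis $e_i$ and dual basis $e_i^*$. Let $\mathfrak m\subset\mathrm{End}(J)$ be the Lie algebra preserving the cubic norm. We use the model ([Ru], [Po, §4])
$$\mathfrak h=\mathfrak{sl}_3\oplus\mathfrak m\oplus(V\otimes J)\oplus(V^*\otimes J).$$
Here $\mathfrak g=\mathfrak{sl}_3\oplus(V\otimes1)\oplus(V^*\otimes1)$ and $\mathfrak g'=\mathrm{Der}(J)\subset\mathfrak m$. The orthogonal complement of $\mathfrak g\oplus\mathfrak g'$ is $V_7\otimes J_0$, where $V_7$ is the $7$-dimensional representation of $G$ and $J_0$ is the space of trace zero elements.

In this subsection we work over $\bar k$. The triple $(i,j,l)$ is always a cyclic permutation of $(1,2,3)$. Let $X=\mathrm{diag}(\lambda_1,\lambda_2,\lambda_3)\in\mathfrak{sl}_3$ and put $d_i=\lambda_l-\lambda_j$. The roots of $\mathfrak g$ take the values $\pm\lambda_i$ and $\pm d_i$ on $X$. An element of $\mathfrak h$ projecting to $X$ has the form
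$$Y=X+\varphi+\sum_ie_i\otimes a_i+\sum_ie_i^*\otimes b_i,\qquad\varphi\in\mathfrak m,\quad a_i,b_i\in J_0.\tag{4.1}$$

We recall some facts about unital embeddings $\varepsilon\colon M_3^+\to J$. By the coordinatization theorem [Ja], each is induced by the inclusion of $\bar k\times\bar k$ in a composition algebra. So $\mathbf G'$ acts transitively on them, with stabilizer $\mathbf C=1$, $\mathbb G_m$ or $\mathrm{SL}_3$. In the second case, the preimage of $\mathbf C$ in $\mathrm{Sp}_6$ is a torus.

Under the inner derivations of $\varepsilon(M_3^+)$ we have the standard decomposition
$$\mathfrak g'=\mathfrak{sl}_3\oplus\mathfrak c\oplus(\mathrm{Sym}^2V\oplus\mathrm{Sym}^2V^*)^{\oplus n},\qquad n=0,\ 1,\ 3.\tag{4.2}$$
Write $\iota_\varepsilon$ for the corresponding map $\iota$ of Section 1.3. Apart from zeros, the eigenvalues of $\mathrm{ad}\,\iota_\varepsilon(X)$ are
$$\pm\tfrac32\lambda_i,\qquad\text{and also }\ \pm d_i,\ \pm\tfrac12d_i\ \text{ if }n>0.\tag{4.3}$$

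**Lemma 4.1.1.** *Suppose that all $d_i\neq0$. The formulas*
$$a_i=-d_i\,\varepsilon(E_{jl}),\qquad b_i=\frac{d_jd_l}{d_i}\,\varepsilon(E_{lj})\tag{4.4}$$
*define a bijection between the points $Y$ of the minimal orbit above $X$ and the unital embeddings $\varepsilon\colon M_3^+\to J$. Moreover $M'(Y)=\iota_\varepsilon(X)$.*

The proof is in Appendix A.

**4.2. Proof of Proposition 1.4.1.** Let $V_6\subset V_7$ be the sum of the nonzero weight spaces of $\mathbf T$. It is defined over $k$. After conjugating $X$ to diagonal form over $\bar k$, the $a_i$ and $b_i$ make up the component of $Y$ in $V_6\otimes J_0$.

By Lemma 4.1.1, this component determines $Y$, and it equals $\varepsilon\circ j_X$ for a linear map $j_X\colon V_6^*\to M_3^+$ over $\bar k$. The map $j_X$ is independent of $J$, and its image generates $M_3^+$.

Take first $J=M_3^+$. The fibre over $X$ is Galois stable, so each Galois conjugate of $j_X$ differs from $j_X$ by a unique automorphism of $M_3^+$. These automorphisms form a cocycle. It defines a $k$-form $J_X$ for which $j_X$ is rational. For any $J$, the point $Y$ is then rational if and only if $\varepsilon\colon J_X\to J$ is.

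The $G'$-orbits on a nonempty fibre correspond to the kernel of $H^1(k,\mathbf C)\to H^1(k,\mathbf G')$. If $\mathbf C$ is trivial or a form of $\mathrm{SL}_3$, then $H^1(k,\mathbf C)=1$ by Kneser's theorem.

If $\mathbf C$ is a one-dimensional torus, the simply connected cover of $\mathbf G'$ restricts to the squaring map of $\mathbf C$. This map kills $H^1(k,\mathbf C)$, so $H^1(k,\mathbf C)\to H^2(k,\mu_2)$ is injective. It factors through $H^1(k,\mathbf G')$, and the kernel is again trivial.

The element $\mathrm{diag}(t_1,t_2,t_3)\in\mathbf T$ multiplies $a_i$ by $t_i$ and $b_i$ by $t_i^{-1}$. So $\mathbf T$ acts freely. This proves (1).

It follows that $\mathbf S$ projects isomorphically onto a subgroup of $\mathbf L'$ of dimension $2+\dim\mathbf C$. By (4.2) and (4.3), this is the dimension of $\mathbf L'$.

The group $\mathbf L'$ is connected. This needs checking only when $\dim J=9$. There an outer automorphism can fix $X'$ only if $(-d_i)$ is a permutation of $(d_i)$, which would force some $d_i=0$.

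Hence $\mathbf S$ is the graph of a homomorphism $\alpha\colon\mathbf L'\to\mathbf T$. It is surjective on $k$-points because $TY\subseteq G'Y$. Finally, (4.3) shows that $X'$ is polar if $X$ is. ∎

**4.3.** Let $X$ be regular and polar, and let $Y\in M^{-1}(X)$. We write $\iota\colon\mathfrak t\to\mathfrak g'$ for the map $\iota_\varepsilon$ attached to $Y$. Its image is central in $\mathfrak l'$. Let $\mathfrak t_0$ be the lattice of integral elements of $\mathfrak t$.

**Lemma 4.3.1.** *There are points $Y_Z\in M^{-1}(X+Z)$, depending analytically on $Z\in\mathfrak t_0$ and equal to $Y$ at $Z=0$, such that $M'(Y_Z)=X'+\iota(Z)$ and $Y_Z$ has stabilizer $S$.*

*Proof.* The numbers $z_i=d_i(X+Z)/d_i(X)$ are congruent to $1$ modulo the maximal ideal. Let $w_i$ be the square root of $z_jz_l$ which is congruent to $1$. Multiply $a_i$ and $b_i$ by $w_i$. The result satisfies (4.4) for $X+Z$ and the map
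$$E_{jl}\mapsto(w_i/z_i)\,\varepsilon(E_{jl}),\qquad E_{lj}\mapsto(z_i/w_i)\,\varepsilon(E_{lj}).$$
Since $\prod_iw_i/z_i=1$, this map is $\varepsilon$ composed with a diagonal automorphism. So we obtain a point $Y_Z$ with $M'(Y_Z)=\iota(X+Z)$.

The Galois group permutes the $w_i$ as it permutes the pairs of weights $\pm\lambda_i$. Our scaling is therefore a rational automorphism of $V_6$ commuting with $T$. Hence $Y_Z$ is rational and has the same stabilizer as $Y$. ∎

In particular $X'+\iota(Z)$ has centralizer $L'$. When $\mathbf G'$ is disconnected, $\iota(\mathfrak t_0)$ is the set of all integral elements of $\mathfrak l'$. So Lemma 2.4.1(2) applies to $X'$ in every case.

## 5. Theta correspondences I

**Proof of Theorem 1.3.1.** (1) The representation $\Pi$ contains $\eta_{\Gamma,y}\boxtimes\eta_{\Gamma',y'}$ for suitable $y$ and $y'$. If $\Gamma=\Gamma'=0$, take $Y=0$.

Otherwise apply Corollary 3.3.1 to $K_1=G_{y,0^+}\times G'_{y',0^+}$. It gives a $Y\in\mathcal O$ with $M(Y)\in\widetilde\Omega_\Gamma$ and $M'(Y)\in\widetilde\Omega_{\Gamma'}$. By Lemma 2.4.1(1), a $K_1$-conjugate of $Y$ has the required properties.

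(2) We work over $\bar k$. Let $\mathfrak a\subset\mathfrak g$ be the diagonal subalgebra, and let $\mathfrak a'\supseteq\iota(\mathfrak a)$ be a Cartan subalgebra of $\mathfrak g'$. The map
$$\mathfrak a\times\mathfrak a'\to\mathfrak g/\!/\mathbf G\times\mathfrak g'/\!/\mathbf G'$$
is finite, so the graph of $\iota$ has closed image.

By Lemma 4.1.1, this image contains the class of $(M(Y),M'(Y))$ whenever $M(Y)$ is regular semisimple. Such $Y$ form a nonempty open subset of the irreducible closure of the minimal orbit. So the same holds for every $Y$ in this closure.

Take $Y$ as in (1). The semisimple parts of $M(Y)$ and $M'(Y)$ are $\Gamma+U$ and $\Gamma'+U'$, where $U$ and $U'$ are semisimple, integral, and commute with $\Gamma$ and $\Gamma'$. We can conjugate so that $\Gamma,U\in\mathfrak a$, that $\Gamma',U'\in\mathfrak a'$ and that $\Gamma'+U'=\iota(\Gamma+U)$. Then $\Gamma'-\iota(\Gamma)=\iota(U)-U'$ is integral.

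(3) By (4.3), the least valuation of an eigenvalue is $\min_i\mathrm{val}\,\lambda_i$ for both $\mathrm{ad}\,\Gamma$ and $\mathrm{ad}\,\iota(\Gamma)$. Now use (2) and Lemma 2.4.2. ∎

**Remark.** The proof of (1) does not use Section 4. It applies to any dual pair of semisimple groups in $H$, for $p$ large.

## 6. Theta correspondences II

In this section we prove Theorem 1.4.2. Let $\mathcal B(T)=\{y\}$ and $K=G_{y,0^+}$. Write $T=A\times T_{0^+}$ with $A$ finite.

If $\Theta(\pi)\ne0$, then $\Pi$ contains $\eta_{X,y}$. By Corollary 3.3.1 and Lemma 2.4.1, some point of $\mathcal O$ lies above $X+\mathfrak t_0$. Lemma 4.3.1 then gives (M). From now on we assume (M) and fix $Y\in M^{-1}(X)$.

**6.1. A symplectic slice.** Let $\mathcal N=\{tY_Z:t\in T,\ Z\in\mathfrak t_0\}$. It is a manifold isomorphic to $T\times\mathfrak t_0$, and $S$ fixes it pointwise. Lemma 2.4.1 and Proposition 1.4.1 give
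$$\widetilde\Omega_X=K\times^{T_{0^+}}(X+\mathfrak t_0),\qquad M^{-1}(X+Z)=G'\times^{L'}TY_Z.$$
Hence
$$M^{-1}(\widetilde\Omega_X)=(K\times G')\times^{T_{0^+}\times L'}\mathcal N.\tag{6.1}$$

At a point of $\mathcal N$, the tangent space of $\mathcal O$ is thus the direct sum of $\mathfrak t^\perp$, $\mathfrak l'^\perp$ and the tangent space of $\mathcal N$. This sum is orthogonal. Indeed, $\mathfrak g$ and $\mathfrak g'$ commute, and $M$ and $M'$ map $\mathcal N$ into $\mathfrak t$ and $\mathfrak l'$.

At $Y$ this is the decomposition used in (1.1). For a $p'$-element $s_1\in L'$ and $Z\in\mathfrak t_0$, put
$$f_Z(s_1)=c_{Y_Z}(\alpha(s_1),s_1)\,/\,c_\tau(\alpha(s_1)).$$
This is a class function of $s_1$, of absolute value $1$, and it is locally constant in $Z$. By (1.1), $f_0=c_{\tau'}$.

At $tY_Z$, the forms on the first two summands are those attached to $X+Z$ and $X'+\iota(Z)$. The valuations of the root values do not depend on $Z$, so neither do the resulting measures.

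In the third summand the $T$-direction is Lagrangian, and it is paired with the $Z$-direction by $B$. Since $\mathfrak t_{0^+}$ and $\mathfrak t_0$ are dual lattices, the Liouville measure on $\mathcal N$ is $dt\,dZ$, with $\mathrm{vol}(T)=|A|$ and $\mathrm{vol}(\mathfrak t_0)=1$.

**6.2. The character of the lift.** Let $y'\in\mathcal B(G')$ be arbitrary and put $K'=G'_{y',0^+}$. Let $s'\in G'_{y'}$ be a $p'$-element, and let $\Omega'$ be an $s'$-stable orbit for $K'$.

We apply Corollary 3.3.1 to $K\times K'$, the orbit $\Omega_X\times\Omega'$ and $s=(a,s')$ with $a\in A$. In terms of (6.1), the set $\mathcal Y$ is cut out by the condition $g'(X'+\iota(Z))\in\widetilde\Omega'$. It is compact by Harish-Chandra's compactness lemma [HC], since all the $X'+\iota(Z)$ are semisimple with centralizer $L'$.

The space (6.1) is a bundle over $K/T_{0^+}\times G'/L'$. The fixed points of $s$ on the base form the set $K^a/T_{0^+}\times(G'/L')^{s'}$. Here $g'L'$ is fixed when $s_1=g'^{-1}s'g'$ lies in $L'$.

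On the fibre over such a point, $s$ acts as translation by $a\,\alpha(s_1)^{-1}\in T$. So the whole fibre is fixed if $a=\alpha(s_1)$, and no point of it is fixed otherwise. By Lemma 2.2.2, $K^a/T_{0^+}$ has volume $|\Omega_X^a|^{1/2}$. Since $\mathrm{tr}\,\kappa_\tau(a)=c_\tau(a)|\Omega_X^a|^{1/2}$, formula (3.2) becomes
$$\frac{\mathrm{tr}\big((a,s')\mid\Pi[\Omega_X\times\Omega']\big)}{|A|\,\mathrm{tr}\,\kappa_\tau(a)}=\int_{\mathfrak t_0}\int_{\substack{(G'/L')^{s'}\\ \alpha(s_1)=a}}f_Z(s_1)\,\mathbf 1_{\widetilde\Omega'}\big(g'(X'+\iota(Z))\big)\,dg'\,dZ.\tag{6.2}$$

By Frobenius reciprocity,
$$\Pi[\Omega_X\times\Omega']=\bigoplus_{\chi\in\widehat A}(\kappa_\tau\otimes\chi)\boxtimes\Theta\big(\pi(X,\tau\otimes\chi)\big)[\Omega'].$$
Summing (6.2) over $a\in A$ selects the term $\chi=1$. We obtain
$$\mathrm{tr}\big(s'\mid\Theta(\pi)[\Omega']\big)=\int_{\mathfrak t_0}\int_{(G'/L')^{s'}}f_Z(s_1)\,\mathbf 1_{\widetilde\Omega'}\big(g'(X'+\iota(Z))\big)\,dg'\,dZ.\tag{6.3}$$

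**6.3. Proof of parts 2, 3 and 4.** Take $y'\in\mathcal B(L')$, $s'\in L'_{y'}$ and $\Omega'=\Omega_{X'}$. By Lemma 2.4.1, the integrand in (6.3) is nonzero exactly when $g'\in K'L'$. The fixed cosets in $K'L'/L'$ form one orbit of $K'^{s'}$. Lemma 2.2.2 gives
$$\mathrm{tr}\big(s'\mid\Theta(\pi)[\Omega_{X'}]\big)=|\Omega_{X'}^{s'}|^{1/2}\int_{\mathfrak t_0}f_Z(s')\,dZ.$$

For $s'=1$, this says that $\eta_{X',y'}$ occurs exactly once. In particular $\Theta(\pi)\neq0$.

So $\Theta(\pi)[\Omega_{X'}]$ is an extension of $\eta_{X',y'}$ to $L'_{y'}K'$. By Lemma 2.2.1(1), the last integral has absolute value $1$. It is the average of a locally constant function of absolute value $1$, so that function is constant. Thus $f_Z(s')=f_0(s')=c_{\tau'}(s')$. This proves part 2.

Every $p'$-element of $L'$ fixes a point of $\mathcal B(L')$. Hence $f_Z=c_{\tau'}$ for all $Z$. For arbitrary $y'$, $s'$ and $\Omega'$ as in Section 6.2, we conclude that
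$$\mathrm{tr}\big(s'\mid\Theta(\pi)[\Omega']\big)=\int_{\mathfrak t_0}\int_{(G'/L')^{s'}}c_{\tau'}(g'^{-1}s'g')\,\mathbf 1_{\widetilde\Omega'}\big(g'(X'+\iota(Z))\big)\,dg'\,dZ.\tag{6.4}$$

For $u\in K'^{s'}$, Lemma 2.2.1(1) shows that the trace of $s'u$ is (6.4) times the average of $\xi(\log u)$ over $\xi\in\Omega'^{s'}$. So (6.4) gives the character on the coset $s'K'$. These cosets cover the compact elements of $G'$, by the topological Jordan decomposition and the first step in the proof of Corollary 3.3.1. This proves part 3.

If $L'$ is compact, part 2 and Frobenius reciprocity give a nonzero map $\pi(X',\tau')\to\Theta(\pi)$. Part 4 therefore follows from part 1.

**6.4. Proof of part 1.**

**Lemma 6.4.1.** *Every irreducible subquotient $\sigma$ of $\Theta(\pi)$ contains $\eta_{X',y'}$ for some $y'\in\mathcal B(L')$.*

*Proof.* By Lemma 2.4.2, $\sigma$ contains some $\eta_{\Gamma',y'}$. Use (6.4) with $s'=1$, and then Lemma 2.4.1(1). After conjugating $(\Gamma',y')$, we get
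$$X'+\iota(Z)=\Gamma'+U,$$
where $Z\in\mathfrak t_0$, and $U\in\mathfrak g'_{y',0}$ commutes with $\Gamma'$.

Then $\Gamma'$ commutes with the left side, so $\Gamma'\in\mathfrak l'$. Hence all four elements lie in one Cartan subalgebra, and $\beta(\Gamma')-\beta(X')$ is integral for each root $\beta$. Both elements are polar, so the same roots vanish on them.

Thus $y'\in\mathcal B(L')$ and $\Gamma'-X'=\iota(Z)-U\in\mathfrak g'_{y',0}$. Therefore $\eta_{\Gamma',y'}=\eta_{X',y'}$. ∎

Suppose that $\Theta(\pi)$ has a nonzero subrepresentation $\sigma_1$ with nonzero quotient $\sigma_2$. Let $\mathcal B_i$ be the set of $y'\in\mathcal B(L')$ such that $\sigma_i$ contains $\eta_{X',y'}$. By multiplicity one, $\mathcal B(L')$ is the disjoint union of $\mathcal B_1$ and $\mathcal B_2$. By Lemma 6.4.1, both are nonempty.

If $y''$ is close enough to $y'$, then $G'_{y',0^+}\subseteq G'_{y'',0^+}$. By (2.1), the restriction of $\eta_{X',y''}$ then contains $\eta_{X',y'}$. Hence both $\mathcal B_i$ are closed, which contradicts the connectedness of $\mathcal B(L')$. This completes the proof of Theorem 1.4.2. ∎

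## Appendix A. Proof of Lemma 4.1.1

**A.1. Notation.** We work over $\bar k$. Let $a\circ b$ be the Jordan product, $(a,b)=\mathrm{tr}(a\circ b)$ the trace form, and $a\times b$ the linearization of the adjoint $a^\#$. The form $(a,b\times c)$ is symmetric. We use the standard identities
$$2a\circ b=a\times b+\mathrm{tr}(a)b+\mathrm{tr}(b)a-\mathrm{tr}(a\times b)1,\qquad\mathrm{tr}(a\times b)=\mathrm{tr}(a)\mathrm{tr}(b)-(a,b),\tag{A.1}$$
$$(a\times b)\times(a\times c)=(a,b\times c)\,a\qquad\text{if }a^\#=0.\tag{A.2}$$
In particular $a\times1=-a$ for $a\in J_0$.

Define $\Phi_{b,a}\in\mathfrak m$ by
$$\Phi_{b,a}(z)=-b\times(a\times z)+(b,z)a+\tfrac13(a,b)z.$$
Its projection to $\mathrm{Der}(J)$ is the inner derivation $2[L_a,L_b]$, where $L_a$ is multiplication by $a$.

Put $e_i\wedge e_j=e_l^*$ and $e_i^*\wedge e_j^*=e_l$. The algebra $\mathfrak{sl}_3\oplus\mathfrak m$ acts naturally on $V\otimes J$ and dually on $V^*\otimes J$. We write $\varphi^\vee$ for the dual action of $\varphi\in\mathfrak m$. The remaining brackets are [Po, §4]
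$$[v\otimes a,v'\otimes a']=(v\wedge v')\otimes(a\times a'),\qquad[\delta\otimes b,\delta'\otimes b']=(\delta\wedge\delta')\otimes(b\times b'),$$
$$[\delta\otimes b,v\otimes a]=(a,b)\big(v\otimes\delta-\tfrac13\delta(v)\big)+\delta(v)\,\Phi_{b,a}.$$

**A.2. The equations.** Let $Y$ be a point of the minimal orbit of the form (4.1). Then
$$[Y,E_{12}]=(\lambda_1-\lambda_2)E_{12}-e_1\otimes a_2+e_2^*\otimes b_1.$$
By (3.1), $[Y,[Y,E_{12}]]=0$. The components along $E_{12}$, $e_3^*$, $e_3$, $e_2^*$ and $e_1$ give
$$(a_1,b_1)+(a_2,b_2)=d_3^2,\qquad a_2^\#=0,\qquad b_1^\#=0,$$
$$a_2\times a_3=(\lambda_1-2\lambda_2+\varphi^\vee)b_1,\qquad b_3\times b_1=(\lambda_2-2\lambda_1-\varphi)a_2.$$

The same equations hold after any permutation of the indices, with the cross products multiplied by its sign. Subtracting suitable pairs eliminates $\varphi$. We obtain
$$a_i^\#=b_i^\#=0,\qquad a_j\times a_l=d_ib_i,\qquad b_j\times b_l=-d_ia_i,\qquad(a_i,b_i)=-d_jd_l.$$
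Write $a_i=-d_iu_i$ and $b_i=(d_jd_l/d_i)v_i$. Then $u_i,v_i\in J_0$ satisfy
$$u_i^\#=v_i^\#=0,\qquad u_j\times u_l=v_i,\qquad v_j\times v_l=u_i,\qquad(u_i,v_i)=1.$$

**A.3. Matrix units.** Let $m\neq i$. By (A.1), $(u_i,u_m)=0$. Apply (A.2) with $a=u_i$, $b=1$ and $c=u_j$ or $u_l$. It gives $u_i\times v_m=0$.

Put $q_i=-u_i\times v_i$, so that $\mathrm{tr}\,q_i=1$. Apply (A.2) with $a=u_i$, $b=v_i$ and $c=v_i,1,u_j,u_l$, and then again with $u$ and $v$ exchanged. We get
$$q_i^\#=0,\qquad q_i\times u_i=-u_i,\qquad q_i\times v_i=-v_i,\qquad q_i\times u_m=q_i\times v_m=0.$$

So $q_i$ is a primitive idempotent. By (A.1), $u_i$ and $v_i$ lie in its Peirce $0$-space, while $u_m$ and $v_m$ lie in its Peirce $\frac12$-space.

Hence $q_m=1-2u_m\circ v_m$ lies in the sum of $\bar kq_i$ and the Peirce $0$-space. Since $(q_i,q_m)=-(q_i\times u_m,v_m)=0$, the three idempotents are orthogonal. Their sum is therefore $1$.

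By (A.1), the elements $q_i,u_i,v_i$ now multiply exactly as $E_{ii},E_{jl},E_{lj}$ do in $M_3^+$. This gives the embedding $\varepsilon$ of (4.4).

**A.4. The component $\varphi$.** Take $Z=E_{11}-E_{22}$ in (3.1). The $\mathfrak m$-component reads
$$(\lambda_1-\lambda_2)\,\varphi=\Phi_{b_1,a_1}-\Phi_{b_2,a_2},$$
that is,
$$\varphi=(\lambda_1-\lambda_3)\Phi_{v_1,u_1}+(\lambda_2-\lambda_3)\Phi_{v_2,u_2}.$$
So $\varepsilon$ determines $Y$. The inner derivation $2[L_{u_i},L_{v_i}]$ is the element $\frac12(E_{jj}-E_{ll})$ of $\mathfrak{sl}_3\subseteq\mathfrak g'$. Therefore
$$M'(Y)=\tfrac12\,\mathrm{diag}(d_1,d_2,d_3)=\iota_\varepsilon(X).$$

**A.5. Existence.** The injection $Y\mapsto\varepsilon$ is $\mathbf G'$-equivariant, and $\mathbf G'$ is transitive on embeddings. So it remains to find one $Y$ above $X$.

The diagonal subalgebra $\bar k^3\subset M_3^+\subseteq J$ gives subalgebras $\mathfrak{so}_8\subset\mathfrak e_6\subseteq\mathfrak h$. Their minimal orbits all contain $E_{12}$, so each is contained in the next.

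Realize $\mathfrak{so}_8$ as $\bigwedge^2(V\oplus V^*\oplus\mathbb H)$, where $\mathbb H$ is a hyperbolic plane. Its minimal orbit consists of the $x_1\wedge x_2$ such that $x_1,x_2$ span a totally isotropic plane. Take
$$x_1=e_1-(\lambda_2-\lambda_3)e_2^*+h_1,\qquad x_2=e_2+(\lambda_1-\lambda_3)e_1^*+h_2,$$
with $h_1,h_2\in\mathbb H$ isotropic and chosen so that $x_1\perp x_2$. The $\mathfrak{gl}_3$-component of $x_1\wedge x_2$ is $X-\lambda_3$, so its $\mathfrak{sl}_3$-component is $X$. Its components $a_i$ and $b_i$ are diagonal matrices.

Let $P$ be the matrix of a $3$-cycle. The map $a\mapsto Pa$ preserves the determinant, so it defines an automorphism of $\mathfrak e_6$ which fixes $\mathfrak{sl}_3$. It replaces $a_i$ by $Pa_i$ and $b_i$ by $b_iP^{-1}$, and these have trace zero. The resulting point of the minimal orbit has the form (4.1). ∎
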